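\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\csm}{c_{\textup{SM}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Proj}{Proj}

\title[Chern Classes of Free Divisors by a Dimension Count]
{Chern Classes of Free Divisors with Jacobian Ideal of Linear Type
by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C17; Secondary 14J17}
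\keywords{Chern-Schwartz-MacPherson class, free divisor, log resolution,
ideal of linear type}

\begin{document}

\begin{abstract}
Let $D$ be a free divisor with Jacobian ideal of linear type in a nonsingular
variety $X$, in characteristic $0$. Liao proved that the
Chern-Schwartz-MacPherson class of $X\smallsetminus D$ is the total Chern class
of $\Der_X(-\log D)$. We give a short proof which uses neither characteristic
cycles nor any earlier formula for the class of a singular hypersurface.
A dimension count shows that the logarithmic Chern classes of $X$ and those of a
log resolution give the coefficients of one and the same cycle in a projective
bundle.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $0$, a nonsingular
$k$-variety $X$ of dimension $n$, and a reduced effective divisor $D\subset X$
with complement $U$. The following question goes back to Aluffi \cite{Alu13}.

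\begin{question}
For which $D$ does the equality
\begin{equation}\label{formula}
\csm(\one_U)=c(\Der_X(-\log D))\cap[X]
\end{equation}
hold in $A_*(X)$?
\end{question}

Here $\csm$ denotes the Chern-Schwartz-MacPherson class. Among the first
divisors for which \eqref{formula} was proved are:
\begin{itemize}
\item simple normal crossing divisors \cite{Alu99b,GP02};
\item free hyperplane arrangements, and free divisors locally modelled on them
\cite{Alu13,Alu12};
\item locally quasi-homogeneous curves on surfaces \cite{Lia12}.
\end{itemize}
The following theorem of Liao contains all of these, and the purpose of this
paper is to give it a simpler proof.

\begin{theorem}[\cite{Lia18}]\label{main}
If $D$ is free and its Jacobian ideal is of linear type, then \eqref{formula}
holds in $A_*(X)$.
\end{theorem}

The Chow group has integer coefficients, and $X$ need not be complete or
quasi-projective.

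We know of two earlier proofs. Each starts from a substantial theorem that
computes a characteristic cycle. The proof in \cite{Lia18} uses the Lagrangian
description of $\csm$ and Aluffi's identification of the characteristic cycle of
$D$ with a quasi-symmetric blow-up \cite{Alu04}. It finds the normal bundle of
that blow-up in $\PP(T^*X)$, obtains its class by a deformation, and ends with a
Segre class calculation. The second proof, due to Liao and Zhang \cite{LZ25}, is
part of a more general theory on complex manifolds. It uses Ginzburg's
specialization formula \cite{Gin86}, a logarithmic transversality condition, and
the relation between linear type and strong Euler homogeneity \cite{NM15}.

The proof below needs none of these results. About $\csm$ it uses only the two
defining properties. The other inputs are resolution of singularities, generic
smoothness, and basic facts on Chern classes. We write down a section of a twist
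of the logarithmic cotangent bundle, once for $X$ and once for a log resolution.
In both cases the zeros lying over $D$ contribute nothing for dimension reasons,
and the theorem follows by comparing coefficients.

Several ideas are borrowed. The use of linear type to cut out a blow-up by
equations coming from logarithmic derivations is the central idea of
\cite{Lia18}, and Proposition~\ref{linear} is a variant of it. The imbedding of
the Jacobian blow-up in the projectivized bundle of principal parts is due to
Aluffi \cite{Alu99a} (see also \cite{PP01}), and the twist of that bundle used
here appears in \cite{LZ25}. Comparison with a resolution is the strategy of
\cite{Alu99a,Alu12}, where it is carried out one blow-up at a time. Reading
characteristic classes off a variety of zeros of logarithmic forms is familiar
from \cite{DGS12,Huh13}. Finally, the estimate in Proposition~\ref{crossing} is
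the elementary one that underlies the push-forward of conormal cycles
\cite{Sab85,Ken90}. Our contribution is the observation that this estimate
suffices to compare $X$ with a resolution in a single step, so that no
multiplicity along $D$ has to be computed.

Section~\ref{csm} expresses $\csm(\one_U)$ through a resolution.
Section~\ref{blowup} constructs the two sections and bounds their zeros, and
Section~\ref{proof} concludes.

\section{Chern-Schwartz-MacPherson classes as push-forwards of logarithmic
Chern classes}\label{csm}

Points are closed points, and projective bundles parametrize lines. We identify
vector bundles with their sheaves of sections.

The transformation $\csm$ of MacPherson \cite{Mac74} (see \cite{Ken90} for
general $k$) is a homomorphism from constructible functions to Chow groups,
characterized by two properties. It commutes with proper push-forward, functions
being pushed forward by Euler characteristics of fibers. Moreover
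$\csm(\one_M)=c(TM)\cap[M]$ for every nonsingular variety $M$.

By Hironaka's theorem \cite{Hir64} there is a \emph{log resolution} of $(X,D)$.
This is a proper morphism $\pi:Y\to X$ from a nonsingular variety, which is an
isomorphism over $U$, such that $E=\pi^{-1}(D)_{\textup{red}}$ is a simple
normal crossing divisor. The next formula is well known \cite{Alu99b,GP02}, and
we include its proof for completeness.

\begin{prop}\label{snc}
For a log resolution,
$\csm(\one_U)=\pi_*\big(c(\Der_Y(-\log E))\cap[Y]\big)$.
\end{prop}

\begin{proof}
Let $E_i$ be the components of $E$, and put $E_I=\bigcap_{i\in I}E_i$, with
$E_\emptyset=Y$. The sheaf $\Der_Y(-\log E)$ of vector fields tangent to all
$E_i$ is the kernel of the surjection $TY\to\bigoplus_i\cO_{E_i}(E_i)$, and
$c(\cO_{E_i}(E_i))=1+E_i$. Hence
\[
c(\Der_Y(-\log E))=\frac{c(TY)}{\prod_i(1+E_i)}
=\sum_I(-1)^{|I|}\,c(TY)\prod_{i\in I}\frac{E_i}{1+E_i}.
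\]
Cap this with $[Y]$. Each $E_I$ is nonsingular, with normal bundle
$\bigoplus_{i\in I}\cO_{E_I}(E_i)$, so in $A_*(Y)$ we obtain
\[
\sum_I(-1)^{|I|}c(TE_I)\cap[E_I]=\sum_I(-1)^{|I|}\csm(\one_{E_I})
=\csm(\one_{Y\smallsetminus E}).
\]
Now apply $\pi_*$ and use $\pi_*\one_{Y\smallsetminus E}=\one_U$.
\end{proof}

We also record the three textbook results that will be used.

\begin{theorem}\label{facts}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(\cite[Proposition 14.1]{Ful84})}
Let $s$ be a section of a vector bundle $G$ of rank $r$ on a variety $M$, with
zero scheme $Z$. There is a class in $A_{\dim M-r}(Z)$ whose image in $A_*(M)$
is $c_r(G)\cap[M]$. Its formation commutes with restriction to open subsets of
$M$, and it equals $[Z]$ when $s$ is a regular section.
\item[(b)] \textup{(\cite[Theorem 3.3(b)]{Ful84})}
Let $V$ be a vector bundle of rank $n+1$ on $X$, let $p:\PP(V)\to X$ be the
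projection, and let $H=c_1(\cO(1))$. Every class in $A_n(\PP(V))$ can be written
uniquely as $\sum_{i=0}^nH^{n-i}\cap p^*\beta_i$ with $\beta_i\in A_{n-i}(X)$.
\item[(c)] \textup{(\cite[Lemma III.10.5]{Har77})}
A dominant morphism of $k$-varieties is smooth on a dense open subset of its
source.
\end{enumerate}
\end{theorem}

\section{The class of the Jacobian blow-up in the bundle of principal
parts}\label{blowup}

Let $h$ be a local equation of $D$. The sheaf $\Der_X(-\log D)$ consists of the
derivations $\theta$ with $\theta h\in(h)$, and $\Omega^1_X(\log D)$ is its
dual. The \emph{Jacobian ideal} $\cJ\subset\cO_X$ is generated by $h$ and all
$\theta h$ with $\theta\in\Der_X$.

\begin{defin}
The divisor $D$ is \emph{free} if $\Der_X(-\log D)$ is locally free. The ideal
$\cJ$ is \emph{of linear type} if the natural surjection
$\Sym\cJ\to\Rees\cJ=\bigoplus_{m\ge0}\cJ^m$ is an isomorphism.
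\end{defin}

We enlarge $\Omega^1_X$ by a formal symbol $e_h$ that behaves like $dh/h$.
Precisely, let $V$ be the vector bundle of rank $n+1$ on $X$ obtained by gluing
the sheaves
\[
\Omega^1_X\oplus\cO_X\,e_h
\qquad\text{by the rule}\qquad
e_{uh}=e_h+\frac{du}{u}\quad(u\text{ a unit}).
\]
The rule is consistent because $d(uv)/uv=du/u+dv/v$. Let $p:\PP(V)\to X$ be the
projection and put $H=c_1(\cO(1))$. Over $U$, the vector $e_h-dh/h$ does not
depend on $h$, and it defines a section $\Gamma^\circ\cong U$ of $\PP(V)$. Let
$\Gamma$ be the closure of $\Gamma^\circ$ in $\PP(V)$. (Up to a twist, $V$ is
the bundle of principal parts of $\cO(D)$, and $\Gamma$ is the blow-up of $\cJ$.
This explains the title of the section but will not be needed.)

From now on $\pi:Y\to X$ is one of the following:
\begin{itemize}
\item the identity of $X$, in which case we assume that $D$ is free;
\item a log resolution of $(X,D)$.
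\end{itemize}
In both cases put $E=\pi^{-1}(D)_{\textup{red}}$. Then $F=\Omega^1_Y(\log E)$ is
a vector bundle of rank $n$, and there is a homomorphism
\[
\sigma:\pi^*V\longrightarrow F,\qquad
\alpha+a\,e_h\longmapsto\pi^*\alpha+a\,\frac{d(h\circ\pi)}{h\circ\pi}.
\]
Let $q:\PP(\pi^*V)\to Y$ and $\rho:\PP(\pi^*V)\to\PP(V)$ be the natural maps.
Restricting $\sigma$ to the tautological line gives a section $s$ of
$q^*F\otimes\cO(1)$ on the $2n$-dimensional variety $\PP(\pi^*V)$. Its zero
scheme $Z$ parametrizes the lines killed by $\sigma$. We write
$Z_E=Z\cap q^{-1}(E)$.

\begin{prop}\label{class}
If $\dim\rho(Z_E)<n$, then in $A_n(\PP(V))$ we have
\begin{equation}\label{gamma}
[\Gamma]=\sum_{i=0}^nH^{n-i}\cap p^*\pi_*\big(c_i(F)\cap[Y]\big).
\end{equation}
\end{prop}

\begin{proof}
Over $\pi^{-1}(U)\cong U$ the map $\sigma$ is surjective, with kernel spanned by
$e_h-dh/h$. So there $s$ is given by $n$ independent linear forms. It is regular,
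and its zero scheme is $\Gamma^\circ$. By Theorem~\ref{facts}(a), the class
\[
c_n(q^*F\otimes\cO(1))\cap[\PP(\pi^*V)]
=\sum_{i=0}^n(\rho^*H)^{n-i}\cap q^*\big(c_i(F)\cap[Y]\big)
\]
is therefore represented by the closure of $\Gamma^\circ$, with multiplicity
one, plus an $n$-cycle supported on $Z_E$. Under $\rho_*$ the first summand goes
to $[\Gamma]$, and the second goes to $0$ by hypothesis. The projection formula
and the identity $\rho_*q^*=p^*\pi_*$ \cite[Proposition 1.7]{Ful84} give
\eqref{gamma}.
\end{proof}

It remains to check the hypothesis in the two cases.

\begin{prop}\label{linear}
If $\pi$ is the identity, $D$ is free and $\cJ$ is of linear type, then
$\dim\rho(Z_E)<n$.
\end{prop}

\begin{proof}
The statement is local, so assume that $D$ has a global equation $h$. Then
$V^\vee=\Der_X\oplus\cO_X$, and the sequence
\[
\Der_X(-\log D)\xrightarrow{\ \theta\mapsto(\theta,\,\theta h/h)\ }
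\Der_X\oplus\cO_X\xrightarrow{\ (\theta,b)\mapsto\theta h-bh\ }
\cJ\longrightarrow0
\]
is exact by the definitions. The first map is the transpose of $\sigma$, so its
image generates the ideal of $Z$ in $\PP(V)=\Proj\Sym V^\vee$. Hence
$Z=\Proj\Sym\cJ=\Proj\Rees\cJ$ is a blow-up of $X$. It is irreducible of
dimension $n$, and $\rho(Z_E)=Z_E$ is a proper closed subset of it.
\end{proof}

\begin{prop}\label{crossing}
If $\pi$ is a log resolution, then $\dim\rho(Z_E)<n$.
\end{prop}

\begin{proof}
Let $y\in E$. Choose local parameters $y_1,\dots,y_n$ at $y$ such that
$h\circ\pi=u\,y_1^{m_1}\cdots y_r^{m_r}$, with $u$ a unit, $r\ge1$ and all
$m_i>0$. The fiber of $F$ at $y$ has the basis
\[
\frac{dy_1}{y_1},\dots,\frac{dy_r}{y_r},\ dy_{r+1},\dots,dy_n,
\]
and the forms $dy_1,\dots,dy_r$ are zero in this fiber. Suppose that $\sigma$
kills $\alpha+a\,e_h$ at $y$, where $\alpha\in T^*_{\pi(y)}X$ and $a\in k$. The
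coefficient of $dy_1/y_1$ in the image is $am_1$, so $a=0$ because $k$ has
characteristic $0$. It follows that $\pi^*\alpha\in T_y^*Y$ is a combination of
$dy_1,\dots,dy_r$. In other words, $\pi^*\alpha$ vanishes on the tangent space
of the stratum $E_I\smallsetminus\bigcup_{j\notin I}E_j$ containing $y$.

Partition each stratum of $E$ into finitely many locally closed subvarieties
$S$, such that $\pi$ induces a smooth morphism from $S$ to a nonsingular locally
closed subvariety $W_S\subset D$. This is possible by induction on dimension.
Indeed, by Theorem~\ref{facts}(c), an irreducible piece has a dense open subset
mapping smoothly to the nonsingular locus of the closure of its image, and what
is left has smaller dimension.

If the point $y$ above lies in $S$, then $\alpha$ vanishes on
$d\pi(T_yS)=T_{\pi(y)}W_S$. Thus $\rho(Z_E)$ is contained in the union of the
finitely many projectivized conormal bundles
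\[
\PP(T^*_{W_S}X)\subset\PP(\Omega^1_X)\subset\PP(V).
\]
Each of them has dimension $\dim W_S+(n-\dim W_S-1)=n-1$.
\end{proof}

\begin{example}
The set $Z_E$ itself can have dimension $n$ or more. Let $D$ be the union of the
coordinate axes in $X=\mathbb{A}^2$, and let $\pi$ be the blow-up of the origin,
with exceptional curve $C$. Then $Z_E$ contains the surface
$C\times\PP(T_0^*X)$, which $\rho$ contracts onto the line $\PP(T_0^*X)$.
\end{example}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\pi:Y\to X$ be a log resolution. By Propositions~\ref{linear}
and~\ref{crossing}, formula \eqref{gamma} holds both for the identity of $X$ and
for $\pi$. By Theorem~\ref{facts}(b), these two expansions of $[\Gamma]$ have
the same coefficients:
\[
c_i(\Omega^1_X(\log D))\cap[X]=\pi_*\big(c_i(\Omega^1_Y(\log E))\cap[Y]\big),
\qquad 0\le i\le n.
\]
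Multiply by $(-1)^i$, sum over $i$, and apply Proposition~\ref{snc}:
\[
c(\Der_X(-\log D))\cap[X]=\pi_*\big(c(\Der_Y(-\log E))\cap[Y]\big)
=\csm(\one_U).\qedhere
\]
\end{proof}

The hypotheses on $D$ were used only for the identity map. Freeness makes $F$ a
vector bundle, and linear type excludes components of $Z$ over $D$.
Propositions~\ref{snc}, \ref{class} and~\ref{crossing}, applied to a log
resolution, hold for every reduced $D$. They show that the coefficients of
$[\Gamma]$ are, up to sign, the components of $\csm(\one_U)$. This is a form of
Aluffi's formula for hypersurfaces \cite{Alu99a,Alu04}, which is thus proved
along the way rather than assumed.

\end{document}
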